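# Absence of the Wentzel–Bardeen instability near half filling and binding threshold for correlated electrons coupled to acoustic phonons in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $U=\infty$ Hubbard chain coupled to quantum acoustic phonons, keeping the band curvature, all momentum transfers and the full retardation. The forward-scattering theory predicts that any coupling makes this system unstable near half filling. We prove that at weak coupling the energy and the chemical potential, measured from the energy of one dressed hole, agree with those of free fermions up to a small relative error, uniformly at small doping. The predicted unstable region is therefore absent, and the Mott transition remains continuous. We also locate the coupling at which holes begin to bind. For an electron–phonon interaction of large range $R$, it is asymptotically $\lambda_*t/R$, with $\lambda_*$ independent of the sound velocity.

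---

Acoustic phonons mediate a retarded attraction which can make the compressibility of a one-dimensional (1D) metal diverge [1]. This Wentzel–Bardeen (WB) singularity enhances pairing, and it has been proposed as a route to superconductivity in doped Mott chains [2], nanotubes and moiré networks [3]. The proposal is most attractive when the carriers are slow, because a weak coupling then appears to suffice.

In this letter we decide whether a weak coupling does suffice for the strongly repulsive Hubbard chain. We start from the microscopic Hamiltonian and derive upper and lower bounds on its energy. We do not assume a Luttinger liquid.

Loss and Martin [2] coupled the charge mode of the Hubbard chain to small-momentum phonons. They concluded that, for any nonzero coupling, the approach to half filling leads through a superconducting region to the WB singularity. Fabrizio, Castellani and Di Castro [4] objected that the holes are spinless fermions, for which backscattering cancels the forward attraction. They expected no instability until the attraction is comparable to the hopping $t$. For acoustic phonons, however, their argument treats backscattering as static and linearizes the band, and they note that it cannot strictly be applied very close to half filling. The question was later still described as open [5].

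Existing rigorous results do not cover this problem. The band edge has been controlled for weak instantaneous interactions [6]. Absence of polaron binding is known for 1D spinless fermions in a classical field, and in three dimensions under strong Coulomb repulsion [7]. The one-polaron path measure was analyzed in Ref. [8] for memory kernels decaying faster than $\tau^{-3}$. Our kernel decays as $\tau^{-2}$, and the only repulsion is the Pauli principle.

We prove the following. 1) Retardation changes the energy of dressed holes only by an amount proportional to their kinetic energy, however small that is. 2) At weak coupling the equation of state is that of free fermions, with a small relative error, down to zero doping. This excludes the unstable region of Ref. [2], as anticipated in Ref. [4]. 3) For a coupling of large range $R$ there is a sharp binding threshold, and its scale is $t/R$ rather than $t$.

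We set $\hbar$ and the lattice constant to one. On an open chain of $L$ sites with $U=\infty$, the spin sequence is conserved and the $N$ holes are hard-core particles [9]. Their configurations form the set $\Omega=\{1\le x_1<\dots<x_N\le L\}$. Up to a constant $2tN$, the hopping is

$$Tu(x)=t\sum_{i,\epsilon=\pm}[u(x)-u(x+\epsilon e_i)],$$

with $u=0$ outside $\Omega$. The displacement field $d$ lives on the whole line, and

$$H=T+\frac12\int dx\,{:}\Big[\frac{\Pi_d^2}{\zeta}+\zeta c^2(\partial_xd)^2\Big]{:}-g\sqrt{\frac\pi2}\sum_i\int dx\,f_R(x-x_i)\,\partial_xd .\tag{1}$$

This is the coupling of Ref. [2], with $d$ measured from its value in the insulator and with a form factor $f_R(x)=f(x/R)/R$, $R\ge1$. The function $f\ge0$ is smooth, even, supported in $[-\frac12,\frac12]$ and has unit integral. The case $R=1$ is on-site coupling. We define

$$\gamma=\frac{\pi g^2}{2\zeta c^2},\qquad \lambda=\frac{\gamma R}{t},\qquad v=f_R*f_R,\qquad V(x)=\gamma\sum_{i<j}v(x_i-x_j).$$

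Let $E(N,L)$ be the bottom of the spectrum of $H$, and let $\mu_c=\lim_{L\to\infty}E(1,L)$. Let $e(\delta)$ be the thermodynamic limit of $(E-N\mu_c)/L$ at doping $\delta=N/L$. Without phonons it equals

$$e_0(\delta)=2t\big[\delta-\pi^{-1}\sin\pi\delta\big]\simeq\pi^2t\delta^3/3 .$$

With $u_\rho=2t\sin\pi\delta$ and $K_\rho=1/2$ [9], the theory of Ref. [2] gives $e''=e_0''-\gamma$. It thus predicts an instability for all $\delta<\delta_{WB}\simeq\gamma/2\pi^2t$.

To state our results, let $\mathcal E(a)$ be the lowest eigenvalue of $aT-V$ on $\Omega$. *There is a constant $C_0$, depending only on $f$ and $t/c$, such that if $\eta\equiv C_0\gamma/t\le1/2$, then for all $N$, $L$ and $R$,*

$$\mathcal E(1-\eta)\le E(N,L)-N\mu_c\le\mathcal E(1+N\eta).\tag{2}$$

Let $\lambda_n(R)$ be the supremum of the $\lambda$ for which $T-V\ge0$ for all $N\le n$ and all $L$. We allow $n=\infty$. *For $\eta\le1/2$ and all $0<\delta<1$,*

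$$\Big[1-\eta-\frac{\lambda}{\lambda_\infty(R)}\Big]e_0(\delta)\le e(\delta)\le(1+11\sqrt\eta\,)\,e_0(\delta),\tag{3}$$

*provided the left bracket is positive. Here $\lambda_\infty(R)\ge3/(2\pi^2\|f\|_2^2)$, and $\lambda_\infty(1)=\infty$.*

Finally, let $\gamma_c$ be the infimum of the couplings at which holes bind, meaning that $E(N,L)<N\mu_c$ for some $N$ and $L$. *At fixed $t/c$,*

$$\lim_{R\to\infty}R\gamma_c/t=\lambda_*\in(0,\infty),\tag{4}$$

*where $\lambda_*$ is the largest $\lambda$ for which $-\sum_i\partial_{y_i}^2-\lambda\sum_{i<j}(f*f)(y_i-y_j)$ is nonnegative on antisymmetric functions for every $N$.*

In the proofs we set $c=1$. The letter $C$ denotes constants which depend only on $f$ and $t$, and $C_0$ is taken so large that every $C\gamma$ below is small. The symbols $O(\cdot)$ and $o(\cdot)$ involving the imaginary-time extent $\beta$, including $O(1)$, refer to $\beta\to\infty$ with everything else fixed.

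We begin with the Pauli principle. Put $r_i=x_{i+1}-x_i$ and $M=\sum_{i<N}r_i^{-2}$. Hardy's inequality [10] states that $\sum_{r\ge1}|u_r-u_{r-1}|^2\ge\frac14\sum_{r\ge1}|u_r|^2/r^2$ if $u_0=0$. Applied to each $x_{i+1}$ with the other coordinates fixed, it gives

$$T\ge tM/4 .\tag{5}$$

We have $0\le v\le\|f\|_2^2/R$, and $v(x)=0$ for $|x|\ge R$. If $x_{i+l}-x_i<R$, convexity gives $\sum_{j=i}^{i+l-1}r_j^{-2}\ge l^3/R^2$. Hence

$$\gamma\sum_iv(x_{i+l}-x_i)\le\lambda t\|f\|_2^2\,l^{-2}M\le4\lambda\|f\|_2^2\,l^{-2}\,T.\tag{6}$$

Summing over $l$ proves the stated bound on $\lambda_\infty(R)$. For $R=1$, $V$ vanishes on $\Omega$.

The difficulty lies in the retardation. Its contribution to the energy per hole is of order $\gamma$, and it must cancel against $\mu_c$ to accuracy $\delta^2$.

We therefore integrate out the phonons exactly [11]. The semigroup $e^{-\beta H}$ preserves positivity in the displacement representation. Hence $E=-\lim\beta^{-1}\ln Z$, where $Z$ is its expectation in the strictly positive state $1\otimes\text{vacuum}$. Explicitly,

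$$Z=\sum_{x(0)\in\Omega}\Big\langle1_\Omega\exp\Big[\frac\gamma2\int\frac{dk}{2\pi}|\hat f(Rk)|^2\iint_0^\beta d\tau\,d\tau'\,\frac{|k|}{2}e^{-|k||\tau-\tau'|}\rho_k(\tau)\rho_k^*(\tau')\Big]\Big\rangle_0 .$$

Here $\rho_k=\sum_ie^{-ikx_i}$. The holes are independent walks which jump in each direction at rate $t$, and $1_\Omega$ requires $x(\tau)\in\Omega$ at all times.

Two integrations by parts turn the exponent into $\frac12N\gamma v(0)\beta+\int Vd\tau-Q+O(\ln\beta)$, with

$$Q=\frac\gamma2\int\frac{dk}{2\pi}|\hat f(Rk)|^2(d\rho_k,d\rho_k),\qquad(\xi,\xi')=\iint\frac{e^{-|k||\tau-\tau'|}}{2|k|}\,\xi(d\tau)\,\xi'^*(d\tau').\tag{7}$$

In $Q$, paths are continued as constants outside $[0,\beta]$. To check the remainder, put $B=\rho_k(0)\delta_0-\rho_k(\beta)\delta_\beta$. The omitted terms are $2\,{\rm Re}(d\rho_k+B,B)-(B,B)$, and $(d\rho_k+B,\delta_0)=\frac12\int_0^\beta e^{-|k|\tau}\rho_k\,d\tau$, with a similar formula at $\beta$. Both terms are bounded by a multiple of $1+\min(\beta,1/|k|)$, uniformly over paths in $\Omega$.

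Consider first one hole on the infinite lattice. Up to translation, its path is a finite set $\xi$ of jumps $a=(\tau_a,\epsilon_a)$. Let $P_0$ be the free Poisson law of $\xi$, and let $P=e^{-Q}P_0/z$ be the normalized law of the dressed hole. It is invariant under reflection and time reversal. For one hole, Eq. (7) reads

$$Q=\frac12\iint_{\mathbb R^2}d\tau\,d\tau'\,\big[W(0,\tau-\tau')-W(x(\tau)-x(\tau'),\tau-\tau')\big],$$

$$W(x,\tau)=\gamma\int\frac{dk}{4\pi}|k|\,|\hat f(Rk)|^2e^{-|k\tau|}\cos kx .$$

For $j=1,2$ we have $|\partial_x^jW|\le C\gamma(1+|\tau|)^{-2-j}$.

Write $D_aF=F(\xi\cup a)-F(\xi)$, and define the insertion rate $p_a=te^{-D_aQ}$. Adding $a$ shifts $x(\tau)-x(\tau')$ by one unit if $\tau_a$ lies between $\tau$ and $\tau'$, and otherwise leaves it unchanged. Integrating the bounds on $W$ over such pairs of times gives

$$|p_a-t|\le C\gamma,\qquad|D_bp_a|\le\kappa(\tau_a-\tau_b),\qquad\kappa(\tau)=\frac{C\gamma}{(1+|\tau|)^2}.\tag{8}$$

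In the same way, deleting all jumps before a time $\sigma<\tau_a$ changes $p_a$ by at most $C\gamma/(1+\tau_a-\sigma)$.

Set $\Gamma=\sum_{j\ge1}(2\kappa)^{*j}$, so that $\|\Gamma\|_1\le C\gamma$ and $\|\Gamma\|_\infty\le C\gamma$. We say that $F$ has envelope $\alpha$ if $|D_aF|\le\alpha(\tau_a)$ for all $a$ and $\xi$.

Take two laws on a bounded time interval with bounded insertion rates $p$ and $p'$. Suppose that $p$ obeys the second bound in (8) and that $|p_a-p'_a|\le h(\tau_a)$. Then

$$|\langle F\rangle_p-\langle F\rangle_{p'}|\le2\int h\,(\alpha+\Gamma*\alpha)\,d\tau .\tag{9}$$

This is a form of Dobrushin's comparison, and it follows from the usual birth–death coupling [12]. Each law is stationary for a fictitious dynamics in which jumps are inserted at its insertion rate and deleted at unit rate. Couple the two dynamics so that common jumps are deleted together and $a$ is inserted in both at rate $\min(p_a,p'_a)$. In a stationary state of the coupled process, let $\phi(\tau)$ be the density of unshared jumps. Balancing insertion and deletion gives $\phi\le2h+2\kappa*\phi$, so $\phi\le2(h+\Gamma*h)$. The left side of (9) is at most $\int\alpha\phi$, which proves (9).

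We need four consequences of Eq. (9).

(a) Let $F_\sigma$ be the $P$-expectation of $F$ given the jumps up to time $\sigma$. Adding a past jump $a$ changes the future insertion rates by at most $\kappa(\cdot-\tau_a)$. Since $2\kappa+2\kappa*\Gamma=\Gamma$, the functional $F_\sigma$ has envelope $\alpha+\Gamma*\alpha$. If $F$ depends only on jumps after $\sigma$, then $F_\sigma$ has envelope $\Gamma*\alpha$.

(b) Let $m_\epsilon(\tau)$ be the rate of jumps of sign $\epsilon$, given the past. By the Poisson insertion formula, it is the conditional expectation of $p_{(\tau,\epsilon)}$. Thus $|m_\epsilon-t|\le C\gamma$, and $m_\epsilon(\tau)$ has envelope $\Gamma(\cdot-\tau)$. The martingale representation for point processes [13] reads

$$F-F_\sigma=\sum_\epsilon\int_\sigma^\beta A_\epsilon(\tau)\,[dN_\epsilon-m_\epsilon\,d\tau],\qquad A_\epsilon(\tau)=D_{(\tau,\epsilon)}F_\tau,\tag{10}$$

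where $N_\epsilon$ counts jumps. By (a), $|A_\epsilon|\le\alpha+\Gamma*\alpha$.

(c) The mean $\bar m(\tau)=\langle p_{(\tau,\epsilon)}\rangle_P$ does not depend on $\epsilon$. Compare two time intervals which both extend far to either side of $\tau$. Eq. (9), with $h$ bounded and supported far from $\tau$, shows that $\bar m(\tau)$ has a limit $\bar t$ as $\tau$ and $\beta-\tau$ tend to infinity. Hence $|\bar t-t|\le C\gamma$ and $\int_0^\beta|\bar m-\bar t|\,d\tau=o(\beta)$.

(d) Let $F=x(\tau)-x(\sigma)$ with $0\le\tau-\sigma\le2\ell$. Its envelope is the indicator of $(\sigma,\tau]$, so $\|\alpha+\Gamma*\alpha\|_2\le C\sqrt\ell$ and $\|\alpha+\Gamma*\alpha\|_\infty\le2$. For an empty past, $F_\sigma=0$ by reflection symmetry. For any other past, use (9) with the square-integrable function $h(\tau')=C\gamma/(1+\tau'-\sigma)$ to get $|F_\sigma|\le C\sqrt\ell$. Exponentiating (10) then gives, for every past,

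$$\langle e^{\theta F}\,|\,\text{past}\rangle_P\le\exp\big[C|\theta|\sqrt\ell+C\theta^2\ell\big],\qquad|\theta|\le1 .\tag{11}$$

We return to $N$ holes and compare them with $N$ independently dressed ones, using relative entropy in the manner of Donsker and Varadhan [14]. Let $\nu$ be a law on paths which stay in $\Omega$. Let $S$, assumed finite, be its entropy relative to $P^{\otimes N}$, conditional on $x(0)$. If $\tilde m_{i\epsilon}$ are the jump rates of $\nu$, Girsanov's formula [13] gives

$$S=\Big\langle\int_0^\beta d\tau\sum_{i,\epsilon}m_{i\epsilon}\,\Phi(\tilde m_{i\epsilon}/m_{i\epsilon})\Big\rangle_\nu,\qquad\Phi(q)=q\ln q-q+1 .\tag{12}$$

Reversing time changes $S$ by at most $\ln|\Omega|$, because $P^{\otimes N}$ with counting measure on $x(0)$ is reversal invariant.

Let $Q_i$ be the action (7) of hole $i$ alone. The Gibbs variational principle yields

$$\beta(E-N\mu_c)=\min_\nu\Big\{S+\Big\langle Q-\sum_iQ_i-\int Vd\tau\Big\rangle_\nu\Big\}+o(\beta).\tag{13}$$

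For the moment, $\mu_c$ stands for $-\gamma v(0)/2-\lim\beta^{-1}\ln z$, along a sequence of $\beta$ on which this bounded quantity converges. Eq. (2) with $N=1$ will identify it with $\lim_LE(1,L)$. The self-energy has now been removed exactly. It remains to estimate $S$ and $Q-\sum_iQ_i$.

To estimate $S$, we show that the memory in the rates averages out. For any functions $G_{i\epsilon}$ on $\Omega$, put $\Theta=\sum_{i,\epsilon}\min(G_{i\epsilon}^2,|G_{i\epsilon}|)$. We claim that, uniformly in $\nu$,

$$\Big|\Big\langle\int d\tau\sum_{i,\epsilon}G_{i\epsilon}(x(\tau))\,[m_{i\epsilon}(\tau)-\bar t\,]\Big\rangle_\nu\Big|\le C\gamma\Big[S+\Big\langle\int\Theta\,d\tau\Big\rangle_\nu\Big]+o(\beta).\tag{14}$$

Terms with $|G_{i\epsilon}|>1$ obey this bound directly, and by (c) we may replace $\bar t$ by $\bar m(\tau)$. So fix $\epsilon$, drop that index, and assume $|G_i|\le1$. For a family $F^\tau$ of one-hole functionals with envelope $\alpha(\cdot-\tau)$, define

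$$I[F]=\Big\langle\int d\tau\sum_iG_i(x(\tau))\,F^\tau(\xi_i)\Big\rangle_\nu .$$

Suppose that $F^\tau$ depends only on jumps after $\tau$. Let $F'^\tau$ be its $P$-expectation given the jumps before $\tau$. By (a), $F'$ has envelope $\Gamma*\alpha$.

Insert (10) in $I[F]-I[F']$. Since $G_i(x(\tau))$ is known at time $\tau$, each later $dN$ may be replaced by $\tilde m\,d\tau'$ in the $\nu$-average. Young's inequality $G(q-1)\le\Phi(q)+e^G-1-G$ implies $|G||\tilde m-m|\le m\Phi(\tilde m/m)+mG^2$. Integrating over both times, we find

$$|I[F]-I[F']|\le C\|\alpha\|_1\Big[S+\Big\langle\int\Theta\,d\tau\Big\rangle_\nu\Big].$$

The position $x(\tau)$ is also known at time $\tau$ when the path is run backwards. The same estimate therefore holds, with $S+\ln|\Omega|$ in place of $S$, when $F^\tau$ depends only on the past and is conditioned on the future. (Forward and backward martingales were combined for reversible Markov processes in Ref. [15].)

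Start from $F^\tau=m(\tau)-\bar m(\tau)$ and alternate the two conditionings. The $j$th family has envelope $\Gamma^{*j}$ and zero $P$-mean. It is therefore bounded by $\sum_{a\in\xi}\Gamma^{*j}(\tau_a-\tau)+C\|\Gamma\|_1^j$. Finite entropy implies a finite mean number of jumps, so $I$ tends to zero as $j\to\infty$. The errors form a geometric series with $\sum_{j\ge1}\|\Gamma\|_1^j\le C\gamma$, and (14) follows.

Now take a sequence of laws with $S=O(\beta)$. Along a subsequence, $S/\beta\to s$, and the time-averaged distribution of $x(\tau)$ tends to a distribution $\varrho$ on $\Omega$. For $u>0$ on $\Omega$, put $q_{i\epsilon}=u(x+\epsilon e_i)/u(x)$ and $G_{i\epsilon}=q_{i\epsilon}-1$.

We have $m\Phi(\tilde m/m)\ge\tilde m\ln q-mG$, with equality if $\tilde m=mq$. The terms $\tilde m\ln q$ integrate to $\langle\ln u(x(\beta))-\ln u(x(0))\rangle_\nu=O(1)$. Since $-t\sum G_{i\epsilon}=Tu/u$, Eqs. (12) and (14) give

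$$s\ge(\bar t/t)\langle Tu/u\rangle_\varrho-C\gamma\,[s+\langle\Theta\rangle_\varrho].$$

Let $u$ decrease to $\psi=\sqrt\varrho$. Then $\langle Tu/u\rangle_\varrho$ tends to $\langle\psi|T|\psi\rangle$, and $\langle\Theta\rangle_\varrho\le2\langle\psi|T|\psi\rangle/t$ in the limit. Together with (5), this yields

$$s\ge(1-C\gamma)\langle\psi|T|\psi\rangle,\qquad\langle M\rangle_\varrho\le Cs .\tag{15}$$

For the particular law with rates $\tilde m=mq$ we are in the case of equality, so (14) also bounds $s$ from above. Moreover $\langle\Theta\rangle_\varrho\le Cs$, because $\min(G^2,|G|)\le C\Phi(1+G)$. This law stays in $\Omega$ and satisfies

$$s\le(1+C\gamma)\langle Tu/u\rangle_\varrho .\tag{16}$$

Next we bound the retarded interaction between different holes. Phonons shorter than the separation of two holes dress them independently, and we shall see that the longer ones contribute only $\gamma/r^2$. To separate the two, we use a finite-range decomposition of the type of Ref. [16].

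Choose a smooth radial function $\varphi(x,\tau)$ supported in the unit disc. By scaling, it can be normalized so that $\int_0^\infty\ell\,|\hat\varphi(\ell k,\ell\omega)|^2d\ell=(k^2+\omega^2)^{-1}$. Let $\Psi_\ell$ be the spatial convolution of $f_R$ with $\partial_\tau[\ell^{-2}\varphi(x/\ell,\tau/\ell)]$. Plancherel's theorem turns (7) into

$$Q=\frac\gamma2\int_0^\infty\ell\,d\ell\iint dy\,d\sigma\Big(\sum_iJ_i\Big)^2,\qquad J_i=\int_\sigma^{\sigma+2\ell}d\tau\,\Psi_\ell(x_i(\tau)-y,\tau-\sigma-\ell).$$

Put $w=\ell+R$. Then $\Psi_\ell$ vanishes for $|x|>w$, and its time integral is zero. Its spatial norms obey $\|\Psi_\ell\|_2\le C\ell^{-2}w^{-1/2}$ and $\|\partial_x\Psi_\ell\|_2\le C\ell^{-2}w^{-3/2}$. Subtracting from $J_i$ the vanishing integral for a hole at rest at $x_i(\sigma)$, we obtain

$$\int dy\,J_i^2\le\frac{CX_i}{\ell^2w^3},\qquad X_i=\frac1{2\ell}\int_\sigma^{\sigma+2\ell}\min\big\{[x_i(\tau)-x_i(\sigma)]^2,w^2\big\}\,d\tau .$$

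The difference $(\sum J_i)^2-\sum J_i^2$ vanishes unless two of the $J_i$ are nonzero. It always lies between $-\sum J_i^2$ and $N\sum J_i^2$.

Let $n_i$ be the number of jumps of holes $i$ and $i+1$ in the window $(\sigma,\sigma+2\ell]$. If $J_i$ and $J_j$ are both nonzero and $j>i$, the ordering of the holes forces $r_i(\sigma)\le2w+n_i$. If $j<i$, the same holds with $i-1$ in place of $i$. Consequently

$$-\Lambda\le Q-\sum_iQ_i\le N\Lambda,\qquad\Lambda=C\gamma\int_0^\infty\frac{d\ell}{\ell w^3}\int d\sigma\sum_{i<N}Y_i,\tag{17}$$

where $Y_i=(X_i+X_{i+1})\,1[r_i(\sigma)\le2w+n_i]$. Windows with $\sigma\notin[0,\beta]$ contribute $O(1)$, since only $-2\ell<\sigma<0$ matters and $X_i\le L^2$.

For the other windows, put $X=X_i+X_{i+1}$. There is a constant $\theta>0$ such that, for independently dressed holes and any past up to $\sigma$,

$$\big\langle X(2+n_i/w)^3e^{2\theta X/w}\,\big|\,\text{past}\big\rangle_P\le C\ell .\tag{18}$$

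Indeed, by (b), $n_i$ is dominated by a Poisson variable of mean $C\ell$. For $\ell<1$, Eq. (18) then follows from $X\le n_i^2$ and $X/w\le n_i$.

For $\ell\ge1$, Eq. (11) shows that a displacement $F$ within the window exceeds $y$ in modulus with probability at most $Ce^{-\min(y^2/\ell,\,y)/C}$. Also $\min(F^2,w^2)/w\le\min(F^2/\ell,|F|)$. By Jensen's inequality for the time average, $X/\ell$ has bounded moments and $X/w$ has a bounded exponential moment. Hölder's inequality now gives (18).

The indicator in $Y_i$ is at most $(2+n_i/w)^3\chi_i$, where $\chi_i=\min\{1,(w/r_i(\sigma))^3\}$. Using $e^y-1\le ye^y$, we get

$$\ln\langle e^{2\theta Y_i/w}\,|\,\text{past}\rangle_P\le C\ell\chi_i/w .$$

Given the past, the $Y_i$ with even $i$ are independent under $P^{\otimes N}$, and so are those with odd $i$. We separate the two sets by the Schwarz inequality and apply the Gibbs variational inequality in the window. This gives

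$$\sum_i\langle Y_i\rangle_\nu\le CwS_\sigma+C\ell\sum_i\langle\chi_i\rangle_\nu ,$$

where $S_\sigma$ is the part of (12) which comes from the window. Finally,

$$\int S_\sigma\,d\sigma\le2\ell S,\qquad\int w^{-2}d\ell\le1,\qquad\int w^{-3}\chi_i\,d\ell\le\tfrac32r_i^{-2}.$$

Therefore

$$\langle\Lambda\rangle_\nu\le C\gamma\Big[S+\Big\langle\int M\,d\tau\Big\rangle_\nu\Big]+O(1).\tag{19}$$

We can now prove (2). For the minimizer in (13), Eqs. (17) and (19) imply $S=O(\beta)$. With (15) they give

$$E-N\mu_c\ge(1-C\gamma)s-\langle V\rangle_\varrho\ge\langle\psi|(1-\eta)T-V|\psi\rangle\ge\mathcal E(1-\eta).$$

For the upper bound, let $u$ be the positive ground state of $(1+N\eta)T-V$, and use the law with rates $mq$ in (13). Eqs. (15)–(17) and (19) give

$$E-N\mu_c\le(1+CN\gamma)s-\langle V\rangle_\varrho\le\big\langle(1+N\eta)Tu/u-V\big\rangle_\varrho=\mathcal E(1+N\eta).$$

To pass to the thermodynamic limit, we need subadditivity:

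$$E(N_1+N_2,L_1+L_2)\le E(N_1,L_1)+E(N_2,L_2).\tag{20}$$

Draw paths independently in two adjacent segments, each with the normalized weight $1_\Omega e^{\int V-Q}$ on $[0,\beta]$. Delay each set of paths by an independent time, uniform in $[0,\sqrt\beta]$, and keep the holes at rest otherwise. This costs $O(\sqrt\beta)$ in the action. The attraction between the segments may be dropped, since $v\ge0$.

By Jensen's inequality, it remains to bound the mean cross term of $Q$. This is the bilinear form (7) evaluated on the mean densities $\bar\rho$ of the two segments. The random delay and particle conservation give $|\partial_\tau\bar\rho_k|\le|k|\,O(\beta^{-1/2})$. Thus $(d\bar\rho_k,d\bar\rho_k)\le k^{-2}\int|\partial_\tau\bar\rho_k|^2d\tau=O(1)$. By the Schwarz inequality the cross term is $O(1)$, and (20) follows. In the standard way, $e(\delta)$ then exists, is convex, and obeys $e(N/L)\le(E-N\mu_c)/L$.

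The lower bound in (3) follows from (2) and $V\le[\lambda/\lambda_\infty(R)]T$. For the upper bound, take $n=\lceil\eta^{-1/2}\rceil$ holes on $L=\lfloor n/\delta\rfloor$ sites. Then $n/L\ge\delta$, and the free levels are $e_0'(j/(L+1))\le e_0'(j\delta/n)$ for $j=1,\dots,n$. Convexity, $e(0)=0$ and (2) give

$$\frac{e(\delta)}{\delta}\le\frac{1+n\eta}{n}\sum_{j=1}^ne_0'(j\delta/n)\le(1+n\eta)\Big(1+\frac3n\Big)\frac{e_0(\delta)}{\delta}.$$

The last step uses $e_0'(\delta)\le3e_0(\delta)/\delta$, which holds because $e_0'(\delta)/\delta^2$ decreases. The prefactor is at most $1+11\sqrt\eta$, so (3) is proved.

For the threshold (4), we first reduce to finitely many holes. Split the ordered holes into consecutive groups of $n$, and average over the $n$ ways of placing the cuts. Within each group, $V\le[\lambda/\lambda_n(R)]T$. Holes $i$ and $i+l$ fall in different groups with probability $\min(1,l/n)$, and we bound these terms by (6). Hence, uniformly in $R$,

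$$0\le\frac1{\lambda_\infty(R)}-\frac1{\lambda_n(R)}\le C\,\frac{1+\ln n}{n}.\tag{21}$$

At fixed $n$, $\lambda_n(R)$ tends to the continuum threshold $\lambda_n$ for at most $n$ fermions. Sampling a smooth trial function at $y=x/R$ gives $\limsup\lambda_n(R)\le\lambda_n$.

Conversely, extend a lattice function $u$ antisymmetrically and interpolate it multilinearly. This does not increase the kinetic energy. On a unit cube, $u^2$ varies by at most $C_n(|u||\nabla u|+|\nabla u|^2)$, summed over corners and edges, and $v$ varies by at most $CR^{-2}$. Only cubes with two coordinates within $R+2$ contribute, and on them $\sum u^2\le C_nR^2\langle u|T|u\rangle$ by (5). The potential energy thus changes by at most $C_n\lambda\langle u|T|u\rangle/R$, which gives $\liminf\lambda_n(R)\ge\lambda_n$.

With (21), we obtain $\lambda_\infty(R)\to\inf_n\lambda_n=\lambda_*$. This number is positive by (6), and finite because $\lambda_2<\infty$.

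Now $\eta=C_0\lambda/R\to0$ at fixed $\lambda$. If $\lambda<\lambda_*$ and $R$ is large, the lower bound in (2) excludes binding for all $N$ and all $\gamma\le\lambda t/R$. If $\lambda>\lambda_*$, choose $n$ with $\lambda>\lambda_n$. For large $R$ we have $\lambda>(1+n\eta)\lambda_n(R)$, and the upper bound in (2) shows that at most $n$ holes suffice to bind. This proves (4).

These results fix the behavior near half filling. Whenever the bracket in (3) is positive, $e(\delta)$ lies between two positive multiples of $\delta^3$. It has no straight segment ending at $\delta=0$, so the insulator does not coexist with a doped phase. The doping vanishes continuously, in proportion to $(\mu-\mu_c)^{1/2}$ up to constant factors. For large $R$ this holds for every fixed $\lambda<\lambda_*$.

At weak coupling we can say more. Let $\eta'\le1$ be the larger of the two relative errors in (3). Convexity, applied to difference quotients with step $\sqrt{\eta'}\,\delta$, gives for either one-sided derivative

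$$|e'(\delta)-e_0'(\delta)|\le C\sqrt{\eta'}\,e_0'(\delta),\qquad0<\delta<\tfrac12 .\tag{22}$$

For $u_\rho\ll c$ and $K_\rho=1/2$, the exponents of Ref. [2] place the superconducting region at $\delta_{WB}<\delta\lesssim\frac43\delta_{WB}$, where $e''$ would be below one quarter of $e_0''$. By (22), the average of $e''$ over that interval instead agrees with the free value, with a relative error which vanishes as $\gamma\to0$. The softening on which this mechanism relies is therefore absent at weak coupling. Eq. (4) shows how the two earlier pictures are related: the threshold is positive at every finite range, but it tends to zero in the limit $R\to\infty$, where only forward scattering survives.

Our proof is restricted to $U=\infty$. It controls finite differences of the chemical potential, and it does not give the pointwise compressibility or the correlation exponents. It also leaves open whether the bound holes above $\gamma_c$ form finite clusters or a macroscopic droplet.

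The same results apply to a spin-polarized quantum wire near depletion. Its electrons are themselves described by Eq. (1), with $\delta$ now the electron density, if their direct interaction is neglected. Although the Fermi velocity vanishes at the band edge, Eq. (3) shows that gating a weakly coupled wire towards pinch-off cannot produce a phonon-driven jump of the density to zero.

**References**

[1] G. Wentzel, Phys. Rev. **83**, 168 (1951); J. Bardeen, Rev. Mod. Phys. **23**, 261 (1951); S. Engelsberg and B. B. Varga, Phys. Rev. **136**, A1582 (1964).

[2] D. Loss and T. Martin, Phys. Rev. B **50**, 12160 (1994); see also arXiv:cond-mat/9408087.

[3] A. De Martino and R. Egger, arXiv:cond-mat/0212412; C.-H. Hsu and A. Ohorodnyk, arXiv:2601.20358.

[4] M. Fabrizio, C. Castellani and C. Di Castro, arXiv:cond-mat/9507070, Secs. IV and V.

[5] *Electron and phonon correlations in systems of one-dimensional electrons coupled to phonons*, arXiv:0806.0310.

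[6] F. Bonetto and V. Mastropietro, arXiv:1406.3580.

[7] R. L. Frank, E. H. Lieb, R. Seiringer and L. E. Thomas, arXiv:1010.0737; G. A. Bley, arXiv:1610.09700.

[8] V. Betz and H. Spohn, arXiv:math/0308193.

[9] M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990); H. J. Schulz, Phys. Rev. Lett. **64**, 2831 (1990).

[10] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1952).

[11] R. P. Feynman, Phys. Rev. **97**, 660 (1955); J. Lőrinczi, F. Hiroshima and V. Betz, *Feynman–Kac-Type Theorems and Gibbs Measures on Path Space* (de Gruyter, 2011).

[12] R. L. Dobrushin, Theory Probab. Appl. **15**, 458 (1970); D. Schuhmacher and K. Stucki, Ann. Probab. **42**, 1911 (2014).

[13] J. Jacod, Z. Wahrsch. Verw. Gebiete **31**, 235 (1975); P. Brémaud, *Point Processes and Queues* (Springer, 1981).

[14] M. D. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 1 (1975); **36**, 505 (1983).

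[15] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[16] C. Fefferman and R. de la Llave, Rev. Mat. Iberoam. **2**, 119 (1986); C. Hainzl and R. Seiringer, Lett. Math. Phys. **61**, 75 (2002).
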